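\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\dD}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\LLL}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Div}{div}

\title{High-field and diffusive limits of the Boltzmann-Poisson model:\\ optimal and uniform in time convergence results}
\author{Claude}
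\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We justify the macroscopic limit of the linear semiconductor Boltzmann equation coupled with Poisson's equation in all the regimes from the diffusive one to the high-field one, where local equilibria are not Maxwellian and the mobility depends on the field. In any dimension, for any smooth cross-section bounded from above and below, and for large ill-prepared data, convergence is strong and occurs at the optimal rate as long as the limit is regular. If the mobility is isotropic and close enough to a constant, and the densities are smooth and positive, the estimate is uniform in time and solutions relax exponentially at a rate independent of the scaling. This covers every isotropic cross-section in the diffusive and intermediate regimes, and the relaxation-time model in all regimes. For data which are only bounded, we prove global bounds and global convergence to weak solutions under a Cordes condition on the mobility. The proofs rest on an $L^p$ relative entropy built on the field-dependent local equilibrium.
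\end{abstract}

\section{Introduction}

\subsection{Physical model and motivation}
We consider electrons which move in a doped semiconductor, repel each other and scatter on the medium. Their distribution $f^\eps(t,x,v)\geq0$ depends on time $t\geq0$, position $x\in\T^d=\R^d/\mathbb Z^d$ and velocity $v\in\R^d$, with $d\geq1$. The fixed positive charges have density $\rho_i(x)\geq0$. With the notation $\av g=\int_{\R^d}g\,\dD v$, the Boltzmann-Poisson model is
\begin{equation}\label{BP}
\left\{
\begin{aligned}
&\partial_tf^\eps+\frac1\eta\,v\cdot\nabla_xf^\eps+\frac1\eps\,E^\eps\cdot\nabla_vf^\eps=\frac1{\eps\eta}\,Qf^\eps,\\
&E^\eps=\nabla_x\Delta_x^{-1}(\rho^\eps-\rho_i),\qquad\rho^\eps=\av{f^\eps},\qquad f^\eps(0)=f_0^\eps.
\end{aligned}\right.
\end{equation}
The collision operator is $Q=K-\nu$, where
\[
Kf(v)=\cM(v)\int_{\R^d}\sigma(v,v')f(v')\,\dD v',\qquad\nu(v)=\int_{\R^d}\sigma(v,v')\cM(v')\,\dD v',
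\]
and $\cM(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$. Throughout the article the cross-section satisfies
\begin{equation}\label{hyp:sigma}
\sigma(v,v')=\sigma(v',v),\qquad0<\sigma_0\leq\sigma\leq\sigma_1,\qquad\text{all derivatives of $\sigma$ are bounded.}
\end{equation}
A constant $\sigma$ gives the relaxation-time (linear BGK) model. All electron densities below have the same mass as $\rho_i$. This mass is arbitrary, so that the coupling is not assumed to be weak.

The parameter $\eps$ is the scaled mean free path. The parameter $\eta$ compares the velocity gained from the field between two collisions with the thermal velocity. We assume
\[
0<\eps\leq\eta\leq1,\qquad\text{and set}\qquad\theta=\eps/\eta,\qquad\tau=\eps\eta.
\]
Thus $\theta$ is the scaled temperature and $\tau$ the collision time. The \emph{diffusive regime} is $\eta=\eps$, the \emph{high-field regime} is $\eta=1$, and the \emph{intermediate regimes} are $\eps\ll\eta\ll1$. Our purpose is to describe $f^\eps$ as $\eps\to0$, uniformly in $\eta$.

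\subsection{Formal derivation}
Unless $\eta$ is small, the field is as strong as the collisions. The relevant local equilibria are therefore the solutions $F_a$, $a\in\R^d$, to
\[
L_aF_a=0,\qquad\av{F_a}=1,\qquad\text{where}\quad L_a=Q-a\cdot\nabla_v
\]
(see Lemma \ref{lem:profiles}), and we expect $f^\eps\sim\rho^\eps F_{\eta E^\eps}$. We define the drift velocity and the diffusion matrix by
\[
u(a)=\av{vF_a},\qquad D=u'(0),\qquad u_\eta(E)=\eta^{-1}u(\eta E),\qquad u_0(E)=DE.
\]
The Jacobian matrix $u'(a)$ is called the differential mobility. If $\sigma\equiv1$, then $F_a(v)=\int_0^\infty e^{-s}\cM(v-sa)\,\dD s$ and $u(a)=a$. In general $F_a$ is not explicit and $u$ is nonlinear. The matrix $D$ is symmetric and positive definite. It has the form $D=\mu\,\Id$ when $\sigma$ is isotropic, that is, invariant under the orthogonal group.

To find the equation for the density, let $\chi$ solve $Q(\chi\cM)=-v\cM$ with $\av{\chi\cM}=0$. Then $\chi\cM=\partial_aF_a|_{a=0}$ and $\nu\chi=v+\int\sigma(\cdot,v')\chi(v')\cM(v')\,\dD v'$. Using the symmetry of $\sigma$ we get
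\begin{equation}\label{chi}
|\chi|+|\nabla\chi|\leq C(1+|v|),\qquad\av{\chi\,Qf}=-\av{vf},\qquad\av{\chi\otimes v\,\cM}=D,
\end{equation}
and hence $\av{(a\cdot\nabla\chi)F_a}=u(a)$. We integrate \eqref{BP} against $1$ and against $\eps\chi$. The modified density $\pi^\eps=\rho^\eps-\eps\Div_x\av{\chi f^\eps}$ then solves an equation without stiff terms:
\begin{equation}\label{eq:pi}
\partial_t\pi^\eps+\Div_x\av{(E^\eps\cdot\nabla\chi)f^\eps}=\theta\,\nabla_x^2:\av{\chi\otimes v\,f^\eps}.
\end{equation}
This is the first order analogue of the shifted marginal used by A. Blaustein \cite{Blaustein} for Fokker-Planck collisions. We replace $f^\eps$ by $\rho F_{\eta E}$ in \eqref{eq:pi} and drop the terms of order $\eps=\theta\eta$. This leads to
\begin{equation}\label{macro}
\partial_t\rho+\Div\big(\rho\,u_{\bar\eta}(E)\big)=\bar\theta\,\Div(D\nabla\rho),\qquad E=\nabla\Delta^{-1}(\rho-\rho_i),\qquad\rho(0)=\rho_0,
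\end{equation}
where we may take any pair of parameters such that
\begin{equation}\label{adm}
(\bar\eta,\bar\theta)\in[0,1]^2,\qquad|\bar\eta-\eta|+|\bar\theta-\theta|\leq\eps.
\end{equation}
In the diffusive regime, $(\bar\eta,\bar\theta)=(0,1)$ gives the drift-diffusion-Poisson system. In the high-field regime, $(\bar\eta,\bar\theta)=(1,0)$ gives the hyperbolic model
\begin{equation}\label{HF}
\partial_t\rho+\Div\big(\rho\,u(E)\big)=0,\qquad E=\nabla\Delta^{-1}(\rho-\rho_i).
\end{equation}

The rigorous study of these limits began with prescribed fields. F. Poupaud proved the diffusive limit in \cite{Poupaud91}. In \cite{Poupaud92} he constructed the equilibria $F_a$ and obtained the high-field model; see also \cite{FMP}, and \cite{BAC,BACS} for Fermi-Dirac statistics.

With the Poisson coupling, the diffusive limit was proved in dimension one by N. Ben Abdallah and M. L. Tayeb \cite{BAT}; see also \cite{BenAli}. N. Masmoudi and M. L. Tayeb \cite{MT} then treated renormalized solutions in several dimensions by compactness, hence locally in time and without a rate. In the high-field regime, C. Cercignani, I. M. Gamba and C. D. Levermore \cite{CGL97,CGL01} derived \eqref{HF} and its first correction for the relaxation-time model by means of an asymptotic expansion. We know of no convergence theorem in this regime for a general cross-section with a self-consistent field. The recent article \cite[Section 2]{JinZhang} describes that question as still under investigation.

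More is known for Fokker-Planck collisions, whose local equilibria are shifted Maxwellians and whose mobility is constant. The high-field limit was proved in \cite{NPS,GNPS} and the diffusive limit in \cite{PS,EGM}. Quantitative results on bounded time intervals are due to A. Blaustein \cite{Blaustein} and to Y.-P. Choi and J. Jung \cite{ChoiJung}. Estimates which are uniform in both time and $\eps$ were obtained in weakly nonlinear, linearized, one-dimensional or perturbative settings \cite{HR,ADLT,Zhong}. For the semiconductor Boltzmann equation with Pauli exclusion and a prescribed potential, exponential relaxation of large data is proved in \cite{Toshpulatov}.

The conclusion of \cite{Blaustein} asks whether quantitative and non-perturbative convergence results can be made uniform in time, extended to the intermediate and high-field regimes, and extended to linear Boltzmann or BGK operators. We address these three questions together for \eqref{BP}. Theorem \ref{th:1} proves the limit at the optimal rate $\eps$, in all regimes and for all cross-sections \eqref{hyp:sigma}, as long as the macroscopic solution is regular. In particular it justifies \eqref{HF}. Solutions to \eqref{HF} may blow up (Appendix \ref{app:ex}), so that global results need an assumption on $u$. Under such assumptions, Theorem \ref{th:2} gives the rate $\eps$ uniformly in time together with exponential relaxation, and Theorem \ref{th:3} treats rough data globally in time.

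Section \ref{sec:main} contains the statements. The estimates are derived in Section \ref{sec:est} and the theorems are proved in Section \ref{sec:proof}. The appendices deal with the macroscopic model and with examples.

\section{Functional setting and main results}\label{sec:main}

Since $F_a$ decays only exponentially in the direction $a$, Maxwellian weights cannot be used. We set
\[
W(v)=(1+|v|^2)^{-d-3},\qquad\LLL f_p=\|W^{-1/2}f\|_{L^p(\T^d\times\R^d)},
\]
and we write $\|\cdot\|_p$ for the norm of $L^p(\T^d)$.

A \emph{solution} to \eqref{BP} is a nonnegative distributional solution, continuous in time with values in $L^1$, such that $f^\eps/W$ is bounded on compact time intervals. We always assume that $f_0^\eps\geq0$ and that $f_0^\eps/W$ and $\rho_i$ are bounded. Local solutions are obtained in the usual way. One mollifies the field, uses the bound
\[
\frac{\dD}{\dD t}\|f^\eps/W\|_{L^\infty}\leq C_\eps\,(1+\|E^\eps\|_\infty)\,\|f^\eps/W\|_{L^\infty},
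\]
and passes to the limit, the fields being bounded in $W^{1,q}_{t,x}$ for all $q<\infty$. The same bound shows that a solution can be continued as long as $E^\eps$ stays bounded. Our results apply to \emph{every} maximal solution, so that uniqueness plays no role.

In the first two theorems we assume that, for some constant $A$ and some function $f_0$,
\begin{equation}\label{hyp:data}
\LLL{f_0^\eps-f_0}_p\leq A\eps,\qquad(1+|v|)\big(|f_0|+|\nabla_{x,v}f_0|\big)\leq A\,W,\qquad\av{f_0}=\rho_0.
\end{equation}
The function $f_0$ need not be close to a local equilibrium.

\begin{theorem}[All cross-sections and all regimes]\label{th:1}
Let $2d<p<\infty$ and $A\geq1$. There exist $C,\eps_0>0$, depending only on $(d,p,\sigma,A)$, with the following property. Let $\eps\leq\eps_0$ and $\eta\in[\eps,1]$, assume \eqref{adm} and \eqref{hyp:data}, and let $\rho$ solve \eqref{macro} on $[0,T)$, $T\leq\infty$, with
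\begin{equation}\label{hyp:rho}
\|\rho\|_{W^{2,\infty}((0,T)\times\T^d)}+\|\rho_i\|_{W^{2,\infty}}\leq A.
\end{equation}
Then $f^\eps$ is defined for all $t<\min(T,C^{-1}|\ln\eps|)$, and at these times
\begin{align*}
\|\rho^\eps-\rho\|_p+\|E^\eps-E\|_\infty&\leq C\,\eps\,e^{Ct},\\
\LLL{f^\eps-\rho F_{\eta E}}_p&\leq C\big(\eps\,e^{Ct}+e^{-t/(C\tau)}\big).
\end{align*}
\end{theorem}

In the high-field regime, this gives convergence on every compact subinterval of the lifespan of a smooth solution to \eqref{HF}. The rate $\eps$ cannot be improved, whatever $\sigma$ and $\eta$ (Appendix \ref{app:ex}).

If $\rho_i$ is smooth and positive, \eqref{BP} has the stationary solution $\rho_\infty^\theta\cM$, where
\begin{equation}\label{PB}
\rho_\infty^\theta-\theta\,\Delta\ln\rho_\infty^\theta=\rho_i.
\end{equation}

\begin{theorem}[Uniform in time convergence]\label{th:2}
Assume $D=\mu\,\Id$, and let $\rho_0,\rho_i$ be smooth and positive. There exist $R_0,\lambda_0>0$, depending only on $(d,\rho_0,\rho_i)$, such that for all $2d<p<\infty$ and $A\geq1$ there are $C,c,\eps_0>0$ with the following property. Let $\eps\leq\eps_0$ and $\eta\in[\eps,1]$, and assume \eqref{adm}, \eqref{hyp:data} and
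\begin{equation}\label{hyp:u}
\eta\,\|u''\|_{C^{d+5}(\{|a|\leq R_0\})}\leq\lambda_0\,\mu.
\end{equation}
Then $f^\eps$ and the smooth solution $\rho$ to \eqref{macro} are global, and for all $t\geq0$
\begin{align*}
\|\rho^\eps-\rho\|_p+\|E^\eps-E\|_\infty&\leq C\eps,\\
\LLL{f^\eps-\rho F_{\eta E}}_p&\leq C\big(\eps+e^{-ct/\tau}\big),\\
\LLL{f^\eps-\rho_\infty^\theta\cM}_p&\leq Ce^{-ct}.
\end{align*}
\end{theorem}

The data and the variations of $\rho_i$ may be arbitrarily large. For any isotropic $\sigma$, condition \eqref{hyp:u} holds when $\eta$ is below a threshold independent of $\eps$, hence in the diffusive regime and in all intermediate regimes. It holds for all $\eta\leq1$ in the relaxation-time model, where $u''=0$, and for small isotropic perturbations of this model (Appendix \ref{app:ex}).

The last theorem requires no regularity and allows vacuum. We use the Frobenius norm for matrices and set $\kappa_p=\frac14\|\nabla^2\Delta^{-1}\|_{L^{p+1}\to L^{p+1}}^{-1}$. We assume the following condition of Cordes type: there are $a_*\in(0,\infty]$, $0<\mu_0\leq\mu_1$ and a continuous function $\mu$ such that
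\begin{equation}\label{Cordes}
\mu_0\leq\mu(a)\leq\mu_1\quad\text{and}\quad|u'(a)-\mu(a)\Id|\leq\kappa_p\,\mu_0\qquad\text{for }|a|<a_*.
\end{equation}

\begin{theorem}[Rough data]\label{th:3}
Let $2d<p<\infty$ and assume \eqref{Cordes}. Let $f_0^\eps=f_0$ with $0\leq f_0\leq AW$, and let $0\leq\rho_i\leq A$. There exist $C,\eps_0>0$, depending only on $(d,p,\sigma,\mu_0,\mu_1,A)$, such that for $\eps\leq\eps_0$ and $\eps\leq\eta\leq\min(1,a_*/C)$, the solution $f^\eps$ is global and
\begin{equation}\label{est:3}
\sup_{t\geq0}\LLL{f^\eps(t)}_p\leq C,\qquad\sup_{t\geq0}\int_t^{t+1}\LLL{f^\eps-\rho^\eps F_{\eta E^\eps}}_p^p\,\dD s\leq C\eps.
\end{equation}
Suppose that $\eps\to0$ and $(\eta,\theta)\to(\bar\eta,\bar\theta)$. Then, along a subsequence and locally uniformly in $t\geq0$, $\rho^\eps\rightharpoonup\rho$ in $L^p$ and $E^\eps\to E$ in $L^\infty$. The limit $\rho\in L^\infty(\R^+;L^p)$ is a global weak solution to \eqref{macro} with $\rho_0=\av{f_0}$.
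\end{theorem}

Condition \eqref{Cordes} does not involve the data. It holds with some $a_*>0$ for every isotropic $\sigma$. It holds with $a_*=\infty$ for the relaxation-time model and its small compactly supported perturbations. If $d=1$, it only asks that $u'$ be bounded between two positive constants.

Let us explain the method. The estimates of \cite{PS,Blaustein} compare $f^\eps$ with $\cM$ and absorb the field term in the dissipation. For \eqref{BP} this costs a growth rate $\theta^{-1}\|E^\eps\|_\infty^2$, which is unbounded outside the diffusive regime. Modulated energy arguments such as that of \cite{GNPS} use a closed momentum balance, which is not available for a general $\sigma$. We use instead the entropy
\[
\int\Big|\frac rG\Big|^pG\,\dD x\,\dD v,\qquad G=\omega(x)\,F_{b(t,x)}+\eps^3W,
\]
where $b$ is close to $\eta E^\eps$. The first term in $G$ cancels the stiff operator. The second one is almost a supersolution, and it makes all derivatives and velocity multiples of $F_b$ smaller than $C_\alpha\eps^{-\alpha}G$ for every $\alpha>0$. Such a loss is absorbed by the dissipation.

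For large times, we observe that the Coulomb repulsion damps the $L^p$ norm of the error, even without diffusion, up to a term of lower order. That term is controlled by a hypocoercive functional. For rough data, $b$ is the field mollified slightly below the mean free path, and an averaging lemma shows that the density does not oscillate at that scale.

\section{\textit{A priori} estimates}\label{sec:est}

The constants $C,c>0$ never depend on $\eps$, $\eta$ or time. We use without further mention the Calder\'on-Zygmund, Morrey and H\"older inequalities in the form
\[
\|\nabla\Delta^{-1}n\|_{C^{0,1-d/p}}\leq C\|\nabla\Delta^{-1}n\|_{W^{1,p}}\leq C\|n\|_p,\qquad\|\av{(1+|v|^2)|f|}\|_p\leq C\LLL f_p,
\]
for $d<p<\infty$, as well as the boundedness of $\nabla\Delta^{-1}$ on $L^\infty$.

\subsection{Local equilibria}
For $a\in\R^d$ and $s\geq0$, let
\[
\Theta_a(s,v)=\exp\Big(-\int_0^s\nu(v-ra)\,\dD r\Big)\,\cM(v-sa).
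\]
We call \emph{profile} a family of functions
\[
\varphi_a(v)=\int_0^\infty\Pi(a,s,v)\,\Theta_a(s,v)\,\dD s,
\]
where $\Pi$ is smooth in $(a,v)$, and $\Pi$ and each of its $(a,v)$-derivatives grow at most polynomially in $(s,v)$, locally uniformly in $a$. Derivatives of $\ln\Theta_a$ have this growth. Hence the class of profiles is stable under $\partial_a$, $\partial_v$, and multiplication by $v$ or by smooth functions of $a$. The existence of $F_a$ goes back to \cite{Poupaud92}. We give a construction which yields the bounds that we need.

\begin{lemma}\label{lem:profiles}
\begin{enumerate}
\item For each $a$ there is a unique $F_a\in L^1$ such that $L_aF_a=0$ and $\av{F_a}=1$. It is positive, and $F_a$ and $\cM$ are profiles.
\item If $\varphi$ is a profile with $\av{\varphi_a}\equiv0$, there is a profile $L_a^{-1}\varphi_a$ with zero mean such that $L_a(L_a^{-1}\varphi_a)=\varphi_a$.
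\item If $\varphi$ is a profile, $R,\alpha>0$ and $1\leq p<\infty$, there is $C$ such that for $|a|\leq R$ and $\eps\leq1$
\begin{equation}\label{dom}
|\varphi_a|\leq CW,\qquad\av{|\varphi_a|^pF_a^{1-p}}\leq C,\qquad|\varphi_a|\leq C\eps^{-\alpha}(F_a+\eps^3W).
\end{equation}
\item If $\phi\in C_c^\infty(\R^d)$, each derivative of $a\mapsto\av{\phi F_a}$ is bounded on $\R^d$, in terms of $\phi$ and of the bounds in \eqref{hyp:sigma}.
\end{enumerate}
\end{lemma}

\begin{proof}
The inverse of $\nu+a\cdot\nabla_v$ is
\[
\cR_ag(v)=\int_0^\infty e^{-\int_0^s\nu(v-ra)\dD r}g(v-sa)\,\dD s.
\]
It maps $\Pi(a,v)\cM(v)$ to a profile if $\Pi$ is as above. In particular $\cM=\cR_a((\nu-a\cdot v)\cM)$ is a profile. It also preserves profiles, the amplitude $\Pi$ being replaced by $\int_0^s\Pi(a,s-r,v-ra)\,\dD r$.

Let $\cP_a=K\cR_a$, so that $L_a\cR_a=\cP_a-\Id$. We have
\[
\cP_ag(v)=\cM(v)\int k_a(v,w)g(w)\,\dD w,\qquad k_a(v,w)=\int_0^\infty\sigma(v,w+sa)\,e^{-\int_0^s\nu(w+ra)\dD r}\,\dD s.
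\]
The kernel satisfies $k_a\geq\sigma_0/\sigma_1$ and $\int\cM(v)k_a(v,w)\,\dD v=1$, and all its $(a,v)$-derivatives are bounded on $\R^{3d}$. Thus $\cP_a$ is a Markov operator on $L^1$ which depends smoothly on $a$. By Doeblin's argument, its norm on zero-mean functions is at most $1-\sigma_0/\sigma_1$. On this subspace $(\Id-\cP_a)^{-1}$ exists, and its $a$-derivatives are bounded on $\R^d$.

The unique fixed point of $\cP_a$ with mean one is
\[
q_a=\cM+(\Id-\cP_a)^{-1}(\cP_a\cM-\cM)=\lim_{n\to\infty}\cP_a^n\cM\geq0.
\]
From $q_a=\cP_aq_a$ we see that $q_a/\cM\geq\sigma_0/\sigma_1$ and that $q_a/\cM$ has bounded derivatives. We set $F_a=\cR_aq_a/\av{\cR_aq_a}$, where $\sigma_1^{-1}\leq\av{\cR_aq_a}\leq\sigma_0^{-1}$. This is a profile, and
\begin{equation}\label{lowF}
F_a\geq c\int_0^\infty\Theta_a\,\dD s.
\end{equation}
If $L_aF=0$ with $F\in L^1$, then $F=\cR_aKF$ and $KF$ is a fixed point of $\cP_a$. This gives uniqueness and proves item 1.

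For item 2, let $\psi_a=(\Id-\cP_a)^{-1}\varphi_a$. Since $\psi_a=\varphi_a+\cP_a\psi_a$, the function $\cR_a\psi_a$ is a profile. We take $L_a^{-1}\varphi_a=\av{\cR_a\psi_a}F_a-\cR_a\psi_a$.

For item 3, let $N=1+s+|v|$. For $|a|\leq R$ we have $\Theta_a\leq Ce^{-cN}$ and $|\Pi|\leq CN^m$ for some $m\geq1$. This gives the first bound. H\"older's inequality and \eqref{lowF} give $|\varphi_a|^p\leq CF_a^{p-1}\int N^{mp}\Theta_a\,\dD s$, whence the second bound. For the third one, the region $N^m\leq\eps^{-\alpha}$ contributes at most $C\eps^{-\alpha}F_a$, by \eqref{lowF}. The remaining region contributes at most $C\exp(-c\eps^{-\alpha/m})W\leq C\eps^3W$.

Item 4 follows by differentiating
\[
\av{\phi\,\cR_aq_a}=\int q_a(w)\int_0^\infty\phi(w+sa)\,e^{-\int_0^s\nu(w+ra)\dD r}\,\dD s\,\dD w
\]
and the same identity with $\phi=1$.
\end{proof}

Since $L_a\cM=-a\cdot\nabla\cM$, we have $F_a=\cM+a\cdot L_a^{-1}\nabla\cM$. As $(v+\nabla_v)\cM=0$, it follows that
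\begin{equation}\label{cancel}
(v+\nabla_v)F_a=\sum_{j=1}^da_j\,\varphi_a^j\qquad\text{for some vector-valued profiles }\varphi^j.
\end{equation}

\subsection{Linear estimates}
Given a solution $f^\eps$ to \eqref{BP}, we introduce the linear operators
\[
\cT=\partial_t+\eta^{-1}v\cdot\nabla_x-\tau^{-1}L_{\eta E^\eps},\qquad\cT_0=\cT+\tau^{-1}K.
\]
Thus $\cT f^\eps=0$, and $\cT_0$ is a damped transport operator.

\begin{lemma}\label{lem:duhamel}
\begin{enumerate}
\item Suppose that $|E^\eps|\leq R$ on $[0,t]$ and that $\cT_0r=S$. Then for $1\leq q\leq\infty$
\begin{equation}\label{duhamel}
\LLL{r(t)}_q\leq C_R\,e^{-\frac{\sigma_0t}{2\tau}}\LLL{r(0)}_q+C_R\int_0^te^{-\frac{\sigma_0(t-s)}{2\tau}}\LLL{S(s)}_q\,\dD s.
\end{equation}
The same estimate holds with any other power of $1+|v|$ as a weight.
\item Let $\|b_0\|_{W^{1,\infty}(\T^d)}\leq R$ and let $f^L$ solve $\tau\partial_tf^L=L_{b_0(x)}f^L$. Suppose that at $t=0$ we have $\av{f^L}=0$ and $(1+|v|)(|f^L|+|\nabla_{x,v}f^L|)\leq RW$. Then $\av{f^L}\equiv0$ and
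\begin{equation}\label{layer}
(1+|v|)\big(|f^L|+|\nabla_{x,v}f^L|\big)\leq C_R\,e^{-ct/\tau}\,W.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The field $E^\eps$ is log-Lipschitz in $x$, so that the characteristic flow is well defined and preserves the Lebesgue measure. During a time $s$, velocities change by at most $Rs/\tau$. A polynomial weight is therefore multiplied by at most a power of $1+Rs/\tau$, while the damping factor is at most $e^{-\sigma_0s/\tau}$. This proves item 1.

For item 2, we fix $x$. On zero-mean functions, $L_a+\sigma_0$ coincides with the operator $L_a$ associated with the cross-section $\sigma-\sigma_0\geq0$, which generates a contraction semigroup in $L^1$. Hence $e^{sL_a}$ has norm at most $e^{-\sigma_0s}$ on zero-mean functions of $L^1$. We have $|Kg|\leq\sigma_1\av{|g|}\cM$, so the argument of item 1 transfers this exponential decay to the weighted $L^\infty_v$ norm. This bounds $f^L$. Next,
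\[
(\tau\partial_t+b_0\cdot\nabla_v+\nu)\nabla_vf^L=\nabla_vKf^L-f^L\nabla\nu,\qquad(\tau\partial_t-L_{b_0})\partial_{x_j}f^L=-\partial_{x_j}b_0\cdot\nabla_vf^L.
\]
The first equation bounds $\nabla_vf^L$. In the second one, the datum and the source have zero mean, so that Duhamel's formula bounds $\nabla_xf^L$.
\end{proof}

We now define the entropy. Let $p\geq2$, and let $\omega(x)>0$ and $b(t,x)\in\R^d$ be Lipschitz functions with $|b|+|\ln\omega|\leq R$. For a function $r$, we set
\[
G=\omega F_b+\eps^3W,\qquad h=\frac rG,\qquad\hat h=\frac{\av r}{\av G},
\]
\[
\cN(r)^p=\iint|h|^pG\,\dD x\,\dD v,\qquad\cD(r)=\iint(|h|+|\hat h|)^{p-2}\,|h-\hat h|^2\,G\,\dD x\,\dD v.
\]
From \eqref{dom} we obtain, for any profile $\varphi$ and any function $n(x)$,
\begin{equation}\label{N1}
\LLL r_p\leq C_R\,\cN(r),\qquad\cN(n\varphi_b)\leq C_R\|n\|_p,\qquad\cN(Kr)\leq C_R\LLL r_p.
\end{equation}
Jensen's inequality and the definition of $\cD$ give
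\begin{equation}\label{N2}
\cN(\hat hG)\leq\cN(r),\qquad\cN(r-\hat hG)^p\leq\cD(r).
\end{equation}
The next estimate starts from the general relative entropy identity of \cite{MMP}. It shows that, up to terms carrying a factor $\tau$, the source $S$ and the defect $Z$ act only through their velocity averages.

\begin{proposition}\label{prop:entropy}
Suppose that $|E^\eps|\leq R$ and that $Z=\cT(\omega F_b)$ satisfies $|Z|\leq\zeta G$ for some constant $\zeta$. Let $r$ solve $\cT r=S+S'$, with $r/W$, $\cN(S)$ and $\cN(S')$ bounded. Then $y=\cN(r)$ satisfies
\begin{align*}
\frac{\dD}{\dD t}y^p+\frac{c_0}\tau\cD(r)\leq{}&\int_{\T^d}\Big(p\,|\hat h|^{p-2}\hat h\,\av S-(p-1)|\hat h|^p\av Z\Big)\dD x\\
&+C_R\big(\tau\zeta^2+\eps^{1/2}\big)y^p+C\tau\,y^{p-2}\cN(S)^2+p\,y^{p-1}\cN(S'),
\end{align*}
where $c_0>0$ depends only on $p$ and $\sigma_0$.
\end{proposition}

\begin{proof}
The function $\Psi(r,G)=|r|^pG^{1-p}$ is homogeneous of degree one, so that $\cT_0\Psi=\partial_r\Psi\,\cT_0r+\partial_G\Psi\,\cT_0G$. The chain rule is valid by \cite{DL}, because the transport field is divergence free and belongs to $L^1_tW^{1,1}_{\rm loc}$. We integrate this identity and use $\av{\nu\Psi}=\av{K\Psi}$. With
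\[
\mathcal B(s,t)=|s|^p-|t|^p-p|t|^{p-2}t\,(s-t),
\]
we obtain
\begin{multline}\label{GRE}
\frac{\dD}{\dD t}y^p+\frac1\tau\iiint\sigma(v,v')\cM(v)G(v')\,\mathcal B\big(h(v'),h(v)\big)\,\dD v'\dD v\,\dD x\\
=\iint\Big(p|h|^{p-2}h\,(S+S')-(p-1)|h|^p\,(Z+\eps^3\cT W)\Big)\dD x\,\dD v.
\end{multline}
For every real number $t$,
\[
\av{G\,\mathcal B(h,t)}=\av{G\,\mathcal B(h,\hat h)}+\av G\,\mathcal B(\hat h,t)\geq\av{G\,\mathcal B(h,\hat h)}.
\]
Moreover $\mathcal B(s,t)\geq c_p(|s|+|t|)^{p-2}(s-t)^2$. The triple integral in \eqref{GRE} is thus at least $c_p\sigma_0\cD(r)$.

Since $|\nabla W|\leq CW/(1+|v|)$, we have for $|a|\leq R$
\[
L_aW\leq C\cM-\Big(\sigma_0-\frac{CR}{1+|v|}\Big)W\leq C_R\,\cM.
\]
Using $\tau\geq\eps^2$ and \eqref{dom} with $\varphi=\cM$, we deduce $-\eps^3\cT W\leq C_R\,\eps\cM\leq C_R\,\eps^{1/2}G$.

In the terms containing $S$ and $Z$, we replace $h$ by $\hat h$. By the Cauchy-Schwarz and H\"older inequalities and by \eqref{N2}, the errors are bounded by
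\begin{align*}
C\iint(|h|+|\hat h|)^{p-2}|h-\hat h|\,|S|&\leq C\,\cD(r)^{1/2}\,y^{p/2-1}\cN(S),\\
C\iint(|h|+|\hat h|)^{p-1}|h-\hat h|\,|Z|&\leq C\,\cD(r)^{1/2}\,\zeta\,y^{p/2}.
\end{align*}
We conclude with Young's inequality, and with H\"older's inequality for the term in $S'$.
\end{proof}

Theorem \ref{th:3} also requires a scaled form of the velocity averaging lemma of \cite{DLM}. We include the proof, which follows the method of \cite{PerthameSouganidis}. Here $\xi_\ell\geq0$ is a standard mollifier in $x$ at scale $\ell$.

\begin{lemma}\label{lem:av}
Let $2\leq q<\infty$ and $0<\ell\leq\eps$. Suppose that $\tau\partial_tw+\eps v\cdot\nabla_xw=w_0+\Div_vw_1$ on $[0,T]$ and that $w(0)=0$. Then
\[
\int_0^T\|\av w-\xi_\ell*\av w\|_q^q\,\dD t\leq C_{d,q}\Big(\frac\ell\eps\Big)^{1/3}\int_0^T\big(\LLL w_q^q+\LLL{w_0}_q^q+\LLL{w_1}_q^q\big)\,\dD t.
\]
\end{lemma}

\begin{proof}
We extend all functions by zero outside $[0,T]$ and normalize the integral on the right-hand side to be $1$. For $\lambda\geq1$ and $j\in\{0,1\}$, set
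\[
\mathcal A_jg(t,x)=\int_{\R^d}\int_0^\infty s^je^{-\lambda s}g(t-\tau s,x-\eps sv,v)\,\dD s\,\dD v.
\]
We add $\lambda w$ to both sides of the equation, solve along characteristics and integrate by parts in $v$. This gives, on $[0,T]$,
\[
\av w=\lambda\mathcal A_0w+\mathcal A_0w_0+\eps\Div_x\mathcal A_1w_1.
\]
Let $\Delta_N$ be the Littlewood-Paley projection in $x$ on frequencies $|k|\sim N$. In space-time Fourier variables $(\varsigma,k)$, the operator $\lambda\mathcal A_0$ integrates in $v$ against $\lambda/(\lambda+i\tau\varsigma+i\eps v\cdot k)$, and
\[
\int_{\R^d}\frac{\lambda^2\,W(v)}{\lambda^2+(\tau\varsigma+\eps v\cdot k)^2}\,\dD v\leq\frac{C\lambda}{\eps|k|}.
\]
Hence the norm of $W^{-1/2}w\mapsto\lambda\Delta_N\mathcal A_0w$ from $L^q_{t,x,v}$ to $L^q_{t,x}$ is at most $C(\lambda/\eps N)^{1/q}$. Indeed this holds for $q=2$ and for $q=\infty$, and we interpolate. Minkowski's and Bernstein's inequalities bound the other two terms, so that
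\[
\|\Delta_N\av w\|_{L^q_{t,x}}\leq C\Big(\Big(\frac\lambda{\eps N}\Big)^{1/q}+\frac1\lambda+\frac{\eps N}{\lambda^2}\Big).
\]
For $\eps N\geq1$ we take $\lambda=(\eps N)^{2/3}$ and get the bound $C(\eps N)^{-1/(3q)}$. This bound is trivial for $\eps N\leq1$. Finally, the sum of $\min(1,\ell N)(\eps N)^{-1/(3q)}$ over dyadic $N$ is at most $C(\ell/\eps)^{1/(3q)}$.
\end{proof}

\subsection{The macroscopic model and the approximate solution}
The following proposition is proved in Appendix \ref{app:macro}.

\begin{proposition}\label{prop:macro}
Let $\rho_0,\rho_i$ be smooth and positive.
\begin{enumerate}
\item For $\theta\in[0,1]$, equation \eqref{PB} has a unique smooth positive solution. For each $k$, the map $\theta\mapsto\ln\rho_\infty^\theta$ is bounded and Lipschitz from $[0,1]$ to $C^k(\T^d)$.
\item Assume $D=\mu\,\Id$. There exist $R_0,\lambda_0>0$, depending only on $(d,\rho_0,\rho_i)$, and $A_0,c>0$ with the following property. If $(\bar\eta,\bar\theta)\in[0,1]^2$ and $\bar\eta\,\|u''\|_{C^{d+5}(\{|a|\leq R_0\})}\leq2\lambda_0\mu$, then \eqref{macro} has a global smooth solution, and
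\[
\|\rho\|_{W^{2,\infty}(\R^+\times\T^d)}\leq A_0,\qquad\|\rho(t)-\rho_\infty^{\bar\theta}\|_{W^{1,\infty}}\leq A_0\big(e^{-ct}+\bar\eta\bar\theta\big).
\]
\end{enumerate}
\end{proposition}

Until the end of this section, $2d<p<\infty$. We assume \eqref{hyp:data} and \eqref{hyp:rho}, and we fix $\omega$ with $\|\ln\omega\|_{W^{3,\infty}}\leq A$. We treat two situations at once:
\begin{itemize}
\item[(a)] $\rho$ solves \eqref{macro} with parameters satisfying \eqref{adm}, in which case we set $\beta_0=\eps$;
\item[(b)] $\rho=\rho_0=\omega=\rho_\infty^\theta$, in which case we set $\beta_0=0$.
\end{itemize}
In both cases $E=\nabla\Delta^{-1}(\rho-\rho_i)$, and we define
\[
\Omega=\nabla\ln\omega,\qquad\tilde E=E-\theta\Omega,\qquad b=\eta\tilde E,\qquad\cX=v\cdot\nabla_x+\Omega\cdot\nabla_v.
\]
The quantities $G$, $\cN$ and $\cD$ refer to this pair $(\omega,b)$. With $n=\rho^\eps-\rho$ and $e=E^\eps-E=\nabla\Delta^{-1}n$, we have
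\begin{equation}\label{Tsplit}
\cT=\bar\cT+\eps^{-1}e\cdot\nabla_v,\qquad\bar\cT=\partial_t+\eta^{-1}\cX-\tau^{-1}L_b.
\end{equation}
The approximate solution is the Hilbert-type expansion
\[
\bar f=\rho F_b+\eps g,\qquad g=L_b^{-1}\big(Y-\av YF_b\big),\qquad Y=(\eta\partial_t+\cX)(\rho F_b).
\]
By Lemma \ref{lem:profiles}, $Y$ and $g$ are finite sums of profiles evaluated at $a=b(t,x)$, with coefficients bounded in $W^{1,\infty}_{t,x}$. Note that $\av{\bar f}=\rho$. We also let $f^L$ be the initial layer of Lemma \ref{lem:duhamel}, with $b_0=b(0)$ and $f^L(0)=f_0-\rho_0F_{b_0}$.

\begin{lemma}\label{lem:cons}
The residual $\bar S=\bar\cT\bar f$ satisfies $\|\av{\bar S}\|_\infty\leq C\beta_0$ and $\cN(\bar S)\leq C\beta_0/\eta$.
\end{lemma}

\begin{proof}
In case (b), \eqref{PB} gives $b=0$. Then $Y=\cX(\omega\cM)=0$, so that $\bar f=\omega\cM$ and $\bar S=0$.

In case (a), the definition of $g$ gives
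\begin{equation}\label{Sbar}
\bar S=\eta^{-1}\av YF_b+\theta(\eta\partial_t+\cX)g,\qquad\av{\bar S}=\partial_t\rho+\Div\big(\rho\,u_\eta(\tilde E)+\theta\av{vg}\big).
\end{equation}
Since $b=O(\eta)$ in $W^{2,\infty}_{t,x}$, the function $Y$ equals $(\nabla\rho-\rho\Omega)\cdot v\cM$ up to terms of order $\eta$. The following expansions therefore hold in $L^\infty_tW^{1,\infty}_x$:
\[
\av{vg}=-D(\nabla\rho-\rho\Omega)+O(\eta),\qquad u_\eta(\tilde E)=u_\eta(E)-\theta D\Omega+O(\theta\eta).
\]
The terms in $\Omega$ cancel, and the flux in \eqref{Sbar} equals $\rho u_\eta(E)-\theta D\nabla\rho+O(\eps)$. The function $u_\eta(E)=\int_0^1u'(s\eta E)E\,\dD s$ is smooth in $(\eta,E)$. By \eqref{adm} we may thus replace $(\eta,\theta)$ by $(\bar\eta,\bar\theta)$ in the flux, and \eqref{macro} gives $\av{\bar S}=O(\eps)$.

Finally, $\eta^{-1}\av Y=\av{\bar S}-\theta\Div\av{vg}=O(\theta)$. Hence \eqref{Sbar} and \eqref{N1} give $\cN(\bar S)\leq C\theta=C\eps/\eta$.
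\end{proof}

\subsection{Nonlinear stability}
The next proposition is the central estimate of the article.

\begin{proposition}\label{prop:stab}
There exist $C,\kappa,\eps_0>0$, depending only on $(d,p,\sigma,A)$, such that the following holds.
\begin{enumerate}
\item If $\eps\leq\eps_0$, then $f^\eps$ is defined for $t<\min(T,C^{-1}|\ln\eps|)$, and at these times
\[
\LLL{f^\eps-\bar f-f^L}_p\leq C\eps\,e^{Ct}.
\]
\item Suppose in addition that $T=\infty$, $D=\mu\,\Id$, $\omega=\rho_\infty^\theta$, and that $\|\rho(t)-\omega\|_{W^{1,\infty}}\leq\kappa$ for $t\geq T_0$, where $T_0\geq1$. There exist $C',c',\eps_0'>0$, depending also on $T_0$, such that for $\eps\leq\eps_0'$ the solution is global and
\[
\LLL{f^\eps-\bar f-f^L}_p\leq C'\big(\beta_0+\eps\,e^{-c't}\big),\qquad t\geq0.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We work on a time interval starting at $0$ on which
\begin{equation}\label{boot}
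\LLL{f^\eps-\bar f-f^L}_p\leq\eps^{3/4}.
\end{equation}
The left-hand side is continuous in time, and it is $O(\eps)$ at $t=0$. Under \eqref{boot} we have $\|e\|_\infty\leq C\eps^{3/4}$ and $\|E^\eps\|_\infty+\LLL{f^\eps}_p\leq C$. In particular the solution can be continued while \eqref{boot} holds. It suffices to derive bounds which improve on \eqref{boot}.

\medskip\noindent\emph{Step 1: equation for the error.}
The term $\eps^{-1}e\cdot\nabla_v\bar f$ in $\cT\bar f$ is stiff. To remove it, we set $\Gamma=\rho\,(\partial_aF)_b$. Differentiating $L_aF_a=0$ gives $L_b\Gamma=\rho\nabla_vF_b$. We define $r$ by
\begin{equation}\label{def:r}
f^\eps=\bar f+f^L+\eta\,e\cdot\Gamma+r.
\end{equation}
Since $\av\Gamma=0$, we have $\av r=n$. By \eqref{Tsplit}, $\cT r=S-\cT f^L$, where
\begin{align*}
-S&=\bar S+e\cdot\nabla_vg+(\eta\partial_t+\cX)(e\cdot\Gamma)+\theta^{-1}e\cdot\nabla_v(e\cdot\Gamma),\\
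-\av S&=\av{\bar S}+\Div\big(\rho\,u'(b)\,e\big).
\end{align*}

\medskip\noindent\emph{Step 2: initial layer.}
In the spirit of \cite{Caflisch}, we separate the terms with polynomial tails. We write $r=r_1+r_2$, where
\[
\cT_0r_1=-\cT f^L,\quad r_1(0)=r(0),\qquad\qquad\cT r_2=S+\tau^{-1}Kr_1,\quad r_2(0)=0.
\]
Assumption \eqref{hyp:data} gives $\LLL{r(0)}_p\leq C\eps$. Moreover,
\[
\tau\,\cT f^L=\eps\,v\cdot\nabla_xf^L+(\eta E^\eps-b_0)\cdot\nabla_vf^L.
\]
The continuity equation gives
\begin{equation}\label{ampere}
\eta\,\partial_tE^\eps=-\nabla\Delta^{-1}\Div\av{vf^\eps},
\end{equation}
so that $\|\eta E^\eps(t)-b_0\|_p\leq C(t+\eps)\leq C\eps(1+t/\tau)$. Let $\iota(t)=e^{-c_1t/\tau}$, with $c_1>0$ small enough. From \eqref{layer} and \eqref{duhamel} we deduce
\[
\LLL{f^L}_p\leq C\iota,\qquad\LLL{r_1}_p\leq C\eps\iota.
\]
From now on $y=\cN(r_2)$, $\cD=\cD(r_2)$, and $\hat h=\av{r_2}/\av G$. We also set $\beta=\beta_0+\iota/\eta$. By \eqref{N1} and \eqref{def:r},
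\begin{equation}\label{recover}
\|n\|_p+\|e\|_{W^{1,p}}+\LLL{f^\eps-\bar f-f^L}_p\leq C(y+\eps\iota),\qquad\LLL{f^\eps-\bar f}_p\leq C(y+\iota).
\end{equation}

\medskip\noindent\emph{Step 3: entropy estimate and proof of item 1.}
We apply Proposition \ref{prop:entropy} to $r_2$, with $S'=\tau^{-1}Kr_1$. Then $\cN(S')\leq C\iota/\eta$. By \eqref{Tsplit},
\[
Z=\omega\Big[\big((\eta\partial_t+v\cdot\nabla_x)\tilde E\big)\cdot(\partial_aF)_b+\eta^{-1}\Omega\cdot(v+\nabla_v)F_b+\eps^{-1}e\cdot\nabla_vF_b\Big].
\]
The second term is not stiff, thanks to \eqref{cancel}. Using \eqref{dom} with $\alpha=1/8$, we may take $\zeta=C\eps^{-3/8}$, so that $\tau\zeta^2\leq C\eps^{1/4}$. Furthermore $\av Z=\Div(\omega u_\eta(\tilde E))$, whence $|\av Z|\leq C\|\tilde E\|_{W^{1,\infty}}$.

To estimate $S$, we use
\begin{equation}\label{eq:n}
\partial_tn+\Div J=-\av{\bar S},\qquad J=\eta^{-1}\av{v(f^\eps-\bar f)}.
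\end{equation}
This gives $\|\eta\partial_te\|_p\leq C(y+\iota+\beta_0)$. We also have $\theta^{-1}\|e\|_\infty\leq C\eps^{-1/4}$. Lemma \ref{lem:cons}, \eqref{N1} and \eqref{recover} then yield $\cN(S)\leq C(\beta_0/\eta+\iota+\eps^{-1/4}y)$. Since $\tau\leq\eps$ and $\tau\leq\eta^2$,
\[
\tau\,\cN(S)^2\leq C\big(\beta_0^2+\tau\iota^2+\eps^{1/2}y^2\big).
\]
Altogether,
\begin{equation}\label{main}
\begin{aligned}
\frac{\dD}{\dD t}y^p+\frac{c_0}\tau\cD\leq{}&-p\int|\hat h|^{p-2}\hat h\,\Div\big(\rho\,u'(b)\,e\big)\dD x+C\big(\|\tilde E\|_{W^{1,\infty}}+\eps^{1/4}\big)y^p\\
&+C\beta\,y^{p-1}+C\big(\beta_0^2+\tau\iota^2\big)y^{p-2}.
\end{aligned}
\end{equation}
The integral is bounded by $Cy^{p-1}(y+\eps\iota)$. Moreover $\beta\leq\eps(1+\iota/\tau)$ and $\beta_0^2+\tau\iota^2\leq\eps^2(1+\iota/\tau)$. Therefore
\[
\frac{\dD}{\dD t}(y^p+\eps^p)\leq C\Big(1+\frac\iota\tau\Big)(y^p+\eps^p).
\]
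Since $\int_0^\infty\iota/\tau\,\dD t=1/c_1$, we obtain $y\leq C\eps e^{Ct}$. By \eqref{recover}, this improves on \eqref{boot} up to a time proportional to $|\ln\eps|$. Item 1 follows.

\medskip\noindent\emph{Step 4: damping by the Coulomb repulsion.}
We turn to item 2 and consider times $t\geq T_0$. In Steps 4 and 5 the constants do not depend on $T_0$ or on $\kappa\leq1$. By \eqref{PB}, $\tilde E=\nabla\Delta^{-1}(\rho-\omega)$. Hence $\tilde E=O(\kappa)$ and $\rho\,u'(b)=\mu\omega\,\Id+O(\kappa)$ in $W^{1,\infty}$. Since $\Div e=n=\av G\hat h+\av{r_1}$, we find
\[
-p\int|\hat h|^{p-2}\hat h\,\Div\big(\rho\,u'(b)\,e\big)\dD x\leq-c\|\hat h\|_p^p+Cy^{p-1}\big(\|e\|_p+\kappa y+\beta\big).
\]
By \eqref{N2}, $y^p\leq C(\|\hat h\|_p^p+\cD)$. We also have $\beta_0^2+\tau\iota^2\leq\beta^2$, and $\|e\|_p\leq\delta\|n\|_p+C_\delta\|e\|_2$ for every $\delta>0$. We insert these bounds in \eqref{main}, fix $\delta$ small, and use Young's inequality. If $\kappa$ and $\eps$ are small, we get
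\begin{equation}\label{high}
\frac{\dD}{\dD t}y^p+c\,y^p+\frac c\tau\cD\leq C\|e\|_2^p+C\beta^p.
\end{equation}

\medskip\noindent\emph{Step 5: low frequencies.}
To control $\|e\|_2$, we use a cross term of the kind introduced in \cite{Herau,DMS}. Let $\tilde f=f^\eps-\bar f$, and let $\psi$ be the zero-mean solution to $-\Div(\omega\nabla\psi)=n$. Then $\|\nabla\psi\|_2$ is comparable to $\|e\|_2$, and $\|\psi\|_{H^2}\leq C\|n\|_2\leq C(y+\beta)$. We define
\[
\cL=\frac12\int\omega|\nabla\psi|^2\,\dD x+\eps\int\nabla\psi\cdot\av{\chi\tilde f}\,\dD x.
\]
By \eqref{recover},
\begin{equation}\label{equiv}
c\|e\|_2^2-C\eps(y+\beta)^2\leq\cL\leq C\|e\|_2^2+C\eps(y+\beta)^2.
\end{equation}

We first estimate $f^\perp=\tilde f-n\cM$. By \eqref{def:r},
\[
f^\perp=f^L+\eta\,e\cdot\Gamma+\big(r_1-\av{r_1}\cM\big)+(r_2-\hat hG)+\hat h\big(G-\av G\cM\big).
\]
We have $|G-\av G\cM|\leq C(\kappa+\eps^3)W$ and $\theta\eta=\eps$. With \eqref{N2}, this gives
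\begin{equation}\label{perp}
\theta\,\LLL{f^\perp}_p\leq Cz,\qquad\text{where}\quad z=\cD^{1/p}+(\kappa+\eps^{3/4})\,y+\beta.
\end{equation}

The function $\tilde f$ solves
\[
\partial_t\tilde f+\eta^{-1}\cX\tilde f+\eps^{-1}(\tilde E+e)\cdot\nabla_v\tilde f+\eps^{-1}e\cdot\nabla_v\bar f-\tau^{-1}Q\tilde f=-\bar S.
\]
We integrate this equation against $\eps\chi$ and use \eqref{chi}:
\[
J+\eps\,\partial_t\av{\chi\tilde f}=-\theta\av{\chi\,\cX\tilde f}+\av{(e\cdot\nabla\chi)\bar f}+\av{((\tilde E+e)\cdot\nabla\chi)\tilde f}-\eps\av{\chi\bar S}.
\]
Now $\av{\chi\,\cX(n\cM)}=\mu\omega\nabla(n/\omega)$, $\av{(e\cdot\nabla\chi)\cM}=\mu e$, and $|\bar f-\omega\cM|\leq C(\kappa+\eps)W$. Therefore
\begin{equation}\label{flux}
J+\eps\,\partial_t\av{\chi\tilde f}=\mu\omega e-\theta\mu\omega\nabla(n/\omega)-\theta\av{\chi\,\cX f^\perp}+O_{L^2}(z).
\end{equation}
On the other hand, \eqref{eq:n} gives
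\[
\frac{\dD\cL}{\dD t}=\int\nabla\psi\cdot\big(J+\eps\partial_t\av{\chi\tilde f}\big)\,\dD x+\eps\int\partial_t\nabla\psi\cdot\av{\chi\tilde f}\,\dD x-\int\psi\av{\bar S}\,\dD x,
\]
where the first integral is a pairing between $H^1$ and $H^{-1}$. By the definition of $\psi$,
\[
\int\nabla\psi\cdot\omega e\,\dD x=-\|e\|_2^2,\qquad\int\nabla\psi\cdot\omega\nabla(n/\omega)\,\dD x=\int\frac{n^2}\omega\,\dD x\geq0.
\]
After integrating by parts in $x$ and $v$, the term containing $f^\perp$ is bounded by $C\theta\|\psi\|_{H^2}\LLL{f^\perp}_p$. Since $\eps J=\theta\av{vf^\perp}$, \eqref{eq:n} and \eqref{perp} give $\eps\|\partial_t\nabla\psi\|_2\leq Cz$. Using \eqref{equiv}, \eqref{perp} and \eqref{flux}, we conclude that
\begin{equation}\label{low}
\frac{\dD\cL}{\dD t}\leq-\mu\|e\|_2^2+C(y+\beta)z\leq-c\,\cL+C(y+\beta)z.
\end{equation}

\medskip\noindent\emph{Step 6: proof of item 2.}
Let $\cL_+=\max(\cL,0)$ and recall that $p>2$. By \eqref{low} and Young's inequality,
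\[
\frac{\dD}{\dD t}\cL_+^{p/2}\leq-c\,\cL_+^{p/2}+C\big((y+\beta)z\big)^{p/2}.
\]
By \eqref{equiv}, $\|e\|_2^p\leq C\cL_+^{p/2}+C\eps^{p/2}(y+\beta)^p$. We set $\mathcal H=y^p+B\cL_+^{p/2}$, with $B$ fixed and large enough to absorb the term $\|e\|_2^p$ in \eqref{high}. One more application of Young's inequality gives
\[
\frac{\dD\mathcal H}{\dD t}+c\,\mathcal H+\frac c\tau\cD\leq C\big(z^p+\beta^p\big)\leq C\big(\cD+(\kappa+\eps^{3/4})^py^p+\beta^p\big).
\]
We now fix $\kappa$ small. For small $\eps$ we obtain $\dD\mathcal H/\dD t\leq-c\,\mathcal H+C\beta^p$, and $\beta\leq\beta_0+\eps e^{-t}$ for $t\geq1$. By Step 3, $y\leq C'\eps$ on $[0,T_0]$ and $\mathcal H(T_0)\leq C'\eps^p$. Hence $y\leq C'(\beta_0+\eps e^{-c't})$. By \eqref{recover}, this improves on \eqref{boot} for all times and proves item 2.
\end{proof}

\section{Proofs of Theorems \ref{th:1}, \ref{th:2} and \ref{th:3}}\label{sec:proof}

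\begin{proof}[Proof of Theorem \ref{th:1}]
We apply item 1 of Proposition \ref{prop:stab} in case (a), with $\omega=1$. It remains to note that
\begin{equation}\label{final}
\av{\bar f+f^L}=\rho,\qquad\LLL{\bar f-\rho F_{\eta E}}_p\leq C\eps,\qquad\LLL{f^L}_p\leq Ce^{-ct/\tau}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
By \eqref{adm}, $\bar\eta\leq2\eta$ and $\bar\eta\bar\theta\leq2\eps$. We take $\omega=\rho_\infty^\theta$. Proposition \ref{prop:macro} shows that $\rho$ is global, that \eqref{hyp:rho} and the bound on $\ln\omega$ hold with $T=\infty$ after enlarging $A$, and that
\[
\|\rho(t)-\omega\|_{W^{1,\infty}}\leq C(e^{-c_2t}+\eps)
\]
for some $c_2>0$. Thus item 2 of Proposition \ref{prop:stab} applies in case (a), with $T_0$ independent of $(\eps,\eta)$. Since $|b-\eta E|\leq C\eps$, \eqref{final} still holds, and the first two estimates follow.

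We also have $\LLL{\bar f-\omega\cM}_p\leq C(e^{-c_2t}+\eps)$. With $T_1=|\ln\eps|/c_2$, this gives
\[
\LLL{f^\eps(t)-\omega\cM}_p\leq Ce^{-c_2t}\qquad\text{for }t\leq T_1.
\]
At time $T_1$ the right-hand side is $C\eps$. We restart the equation at $T_1$ and apply item 2 of Proposition \ref{prop:stab} in case (b), with $f_0=\omega\cM$ and $T_0=1$. Now $\bar f=\omega\cM$, $f^L=0$ and $\beta_0=0$. For $t\geq T_1$ we obtain
\[
\LLL{f^\eps(t)-\omega\cM}_p\leq C\eps\,e^{-c'(t-T_1)}\leq Ce^{-\min(c_2,c')t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Let $q=p+1$. Suppose that $\|\rho^\eps\|_p\leq R$ on $[0,T]$, where $R>A+\|\av{f_0}\|_p$ will be chosen at the end. In this proof $C$ and $c$ do not depend on $R$, and $\eps$ is small in terms of $R$. We have $\|E^\eps\|_\infty+\|E^\eps\|_{W^{1,p}}\leq C_1R$, and we require $\eta\,C_1R<a_*$. Since $\cT_0f^\eps=\tau^{-1}Kf^\eps$, \eqref{duhamel} and \eqref{ampere} give
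\begin{equation}\label{apriori}
\LLL{f^\eps}_p+\|\eta\partial_tE^\eps\|_p\leq C_R.
\end{equation}

\medskip\noindent\emph{Step 1: choice of the entropy.}
As $p>2d$, we may fix $\alpha>0$ such that $2\alpha+2(1+\alpha)d/p<1$. We take
\[
\omega=1,\qquad\ell=\eps^{1+\alpha},\qquad E_\ell=\xi_\ell*E^\eps,\qquad b=\eta E_\ell.
\]
Then $1\leq\av G\leq2$, and
\[
Z=\big((\eta\partial_t+v\cdot\nabla_x)E_\ell\big)\cdot(\partial_aF)_b+\eps^{-1}(E^\eps-E_\ell)\cdot\nabla_vF_b,\qquad\av Z=\operatorname{tr}\big(u'(b)\nabla E_\ell\big).
\]
By \eqref{apriori} and Morrey's inequality,
\[
\|\eta\partial_tE_\ell\|_\infty+\|\nabla E_\ell\|_\infty+\ell^{-1}\|E^\eps-E_\ell\|_\infty\leq C_R\,\ell^{-d/p}.
\]
According to \eqref{dom}, we may take $\zeta=C_R\,\eps^{-\alpha}\ell^{-d/p}$. Our choice of $\alpha$ ensures that $\tau\zeta^2\to0$ as $\eps\to0$.

\medskip\noindent\emph{Step 2: initial layer.}
We write $f^\eps=r_1+r_2$, where $\cT_0r_1=0$ and $r_1(0)=f_0$. Then
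\[
\cT_0r_2=\tau^{-1}Kf^\eps,\qquad\cT r_2=\tau^{-1}Kr_1,\qquad r_2(0)=0,\qquad r_1,r_2\geq0.
\]
With $\iota=e^{-\sigma_0t/(4\tau)}$, we claim that
\begin{equation}\label{r1}
\LLL{r_1}_p+\LLL{r_1}_q+\cN(Kr_1)\leq C\iota.
\end{equation}
Indeed, \eqref{duhamel} and \eqref{N1} give the bound $C_Re^{-\sigma_0t/(2\tau)}$, which is sufficient for $t\geq\tau\eps^{-1/2}$. At earlier times, \eqref{apriori} gives $\|E^\eps(t)-E^\eps(0)\|_p\leq C_R\,\eps^{1/2}$. Interpolating with the $W^{1,p}$ bound, we get $\|E^\eps(t)\|_\infty\leq\|E^\eps(0)\|_\infty+1$. At these times the constants in \eqref{duhamel} and \eqref{N1} are therefore independent of $R$.

\medskip\noindent\emph{Step 3: entropy estimate.}
Let $y$, $\cD$ and $\hat h\geq0$ be associated with $r_2$. Then $\hat h\leq\rho^\eps\leq2\hat h+\av{r_1}$. We have $\Div E_\ell=\xi_\ell*(\rho^\eps-\rho_i)$, and $\kappa_p\|\nabla E_\ell\|_q\leq\frac14\|\rho^\eps-\rho_i\|_q$ by the definition of $\kappa_p$. Condition \eqref{Cordes} thus gives
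\begin{align*}
-\int\hat h^p\av Z\,\dD x&\leq-\mu_0\int\hat h^p\,\xi_\ell*\hat h\,\dD x+\mu_1A\|\hat h\|_p^p+\frac{\mu_0}4\|\hat h\|_q^p\big(2\|\hat h\|_q+C\big)\\
&\leq-\frac{\mu_0}4\|\hat h\|_q^q+C\|\hat h-\xi_\ell*\hat h\|_q^q+C.
\end{align*}
We apply Proposition \ref{prop:entropy} with $S=0$ and $S'=\tau^{-1}Kr_1$. We use \eqref{r1}, the bound $y^p\leq C(\|\hat h\|_p^p+\cD)$ and the fact that $q>p$. For small $\eps$ this yields
\begin{equation}\label{rough}
\frac{\dD}{\dD t}y^p+y^p+c\|\hat h\|_q^q+\frac c\tau\cD\leq C\|\hat h-\xi_\ell*\hat h\|_q^q+C+C\,\frac\iota\tau\,y^{p-1}.
\end{equation}

\medskip\noindent\emph{Step 4: averaging.}
The function $w=e^{t/q}r_2$ satisfies the assumptions of Lemma \ref{lem:av}, with
\[
w_0=e^{t/q}\Big(Kf^\eps-\nu r_2+\frac\tau qr_2\Big),\qquad w_1=-\eta E^\eps w.
\]
Since $0\leq r_2\leq f^\eps$, we obtain for $t_1\leq T$
\[
\int_0^{t_1}e^t\|\hat h-\xi_\ell*\hat h\|_q^q\,\dD t\leq C_R\,\eps^{\alpha/3}\int_0^{t_1}e^t\LLL{f^\eps}_q^q\,\dD t\leq C_R\,\eps^{\alpha/3}\Big(e^{t_1}+\int_0^{t_1}e^t\|\hat h\|_q^q\,\dD t\Big).
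\]
The last inequality follows from \eqref{duhamel}, Young's convolution inequality and $\LLL{Kf^\eps}_q\leq C(\|\hat h\|_q+1)$. We multiply \eqref{rough} by $e^{t-t_1}$ and integrate over $[0,t_1]$. For small $\eps$, the first term on the right-hand side is absorbed, and
\begin{equation}\label{closed}
y(t_1)^p+\frac c\tau\int_0^{t_1}e^{t-t_1}\cD\,\dD t\leq C+C\sup_{[0,T]}y^{p-1}.
\end{equation}
Hence $y\leq C$ and $\|\rho^\eps\|_p\leq C_2$ on $[0,T]$, where $C_2$ depends neither on $R$ nor on $T$. We choose $R>C_2$. By continuity the solution is global, and \eqref{apriori} holds for all times.

Next, \eqref{N1} and \eqref{N2} give
\[
\LLL{f^\eps-\rho^\eps F_{\eta E^\eps}}_p\leq C\big(\iota+\cD^{1/p}+\eps^3+\|E^\eps-E_\ell\|_\infty\big).
\]
Since $\tau\leq\eps$ and $\|E^\eps-E_\ell\|_\infty^p\leq C\ell^{p-d}\leq C\eps$, \eqref{closed} completes the proof of \eqref{est:3}.

\medskip\noindent\emph{Step 5: passage to the limit.}
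By \eqref{eq:pi} and \eqref{est:3}, $\partial_t\pi^\eps$ is bounded in $L^\infty_tW^{-2,p}_x$. Moreover $\pi^\eps-\rho^\eps=O(\eps)$ in $L^\infty_tW^{-1,p}_x$. By Ascoli's theorem, a subsequence of $\rho^\eps$ converges weakly in $L^p$, locally uniformly in time. Since $\nabla\Delta^{-1}$ is compact from $L^p$ to $L^\infty$, the fields converge locally uniformly. Finally, \eqref{chi} and \eqref{est:3} give, in $L^p_{\rm loc}(\R^+\times\T^d)$,
\[
\av{(E^\eps\cdot\nabla\chi)f^\eps}=\rho^\eps u_\eta(E^\eps)+O(\eps^{1/p}),\qquad\theta\av{\chi\otimes vf^\eps}=\theta\rho^\eps D+O(\eps^{1/p}).
\]
We may therefore pass to the limit in \eqref{eq:pi}, and we obtain \eqref{macro}.
\end{proof}

\section{Conclusion}
One entropy estimate has given the high-field, intermediate and diffusive limits of the Boltzmann-Poisson model for large data in any dimension. The rate is optimal for regular data, and it is uniform in time under the assumptions of Theorem \ref{th:2}. The argument needs neither an explicit local equilibrium nor a collision operator of diffusion type.

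Several questions remain open. In Theorem \ref{th:3}, the densities converge only weakly and along subsequences. We also do not know whether \eqref{Cordes} can be replaced by the positivity of $u'$ when $d\geq2$. When the differential mobility takes negative values, \eqref{HF} may develop singularities, and our results do not describe the limit beyond them.

It would also be valuable to treat devices with contacts, where kinetic boundary layers appear \cite{CGL01}, and the unbounded or singular cross-sections which describe scattering by phonons.

\appendix

\section{Proof of Proposition \ref{prop:macro}}\label{app:macro}

\emph{Equilibria.} For $\theta>0$, the function $w=\ln\rho_\infty^\theta$ must solve $e^w-\theta\Delta w=\rho_i$. The constants $\ln\min\rho_i$ and $\ln\max\rho_i$ are a subsolution and a supersolution. This gives a smooth solution between them, which is unique by the maximum principle. For each multi-index $\gamma$, $(e^w-\theta\Delta)\partial^\gamma w$ equals $\partial^\gamma\rho_i$ plus terms containing lower derivatives of $w$. By induction and the maximum principle, all derivatives are bounded uniformly in $\theta$. If $w'$ corresponds to $\theta'$, then
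\[
(k-\theta\Delta)(w-w')=(\theta-\theta')\Delta w',\qquad k=\int_0^1e^{sw+(1-s)w'}\dD s.
\]
The same induction gives the Lipschitz bound.

\medskip\noindent\emph{Setting for item 2.} We drop the bars on $\eta$ and $\theta$, and we rescale time so that $\mu=1$. Let $m=d+5$, and set
\[
\omega=\rho_\infty^\theta,\quad\Omega=\nabla\ln\omega,\quad n=\rho-\omega,\quad e=\nabla\Delta^{-1}n=E-\theta\Omega,\quad Y=\|n\|_{H^m}^2.
\]
With $U(E)=u_\eta(E)-E$, equation \eqref{macro} reads
\begin{equation}\label{A1}
\partial_t\rho+\Div(\rho e)=\theta\Div\big(\omega\nabla(\rho/\omega)\big)-P,\qquad P=\Div\big(\rho\,U(E)\big).
\end{equation}
The standard energy method gives a local smooth solution, which can be continued as long as $Y$ is bounded. Suppose that $Y\leq B$ on some interval $[0,T]$. Then $|E|\leq R_0$ for some $R_0=R_0(B)$, and we set $\lambda=\eta\|u''\|_{C^m(\{|a|\leq R_0\})}$. Below, $C$ and $c$ do not depend on $B$, and $\lambda$ is small in terms of $B$.

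Since $U(0)=0$ and $U'(0)=0$, we have $\|U(E)\|_{H^{m+1}}\leq C_B\lambda(\sqrt Y+\theta)$. With the usual commutator estimate, this gives
\begin{equation}\label{A2}
\|P\|_\infty\leq C_B\lambda,\qquad\|\rho U(E)\|_2\leq C_B\lambda(\sqrt Y+\theta),\qquad|(P,n)_{H^m}|\leq C_B\lambda(\sqrt Y+\theta)\sqrt Y.
\end{equation}

\medskip\noindent\emph{Pointwise bounds.} We have $\partial_t\rho+E\cdot\nabla\rho-\theta\Delta\rho=\rho(\rho_i-\rho)-P$. By the maximum principle,
\[
\tfrac12\min(\min\rho_0,\min\rho_i)\leq\rho\leq2\max(\max\rho_0,\max\rho_i).
\]

\medskip\noindent\emph{Free energy.} Let
\[
\cF=\theta\int\rho\ln\frac\rho\omega\,\dD x+\frac12\|e\|_2^2,\qquad\Phi=\theta\ln\frac\rho\omega-\Delta^{-1}n.
\]
Equation \eqref{A1} reads $\partial_t\rho=\Div(\rho\nabla\Phi)-P$, and $\cF'=\int\Phi\,\partial_t\rho\,\dD x$. Jensen's inequality gives $\int\omega\ln(\rho/\omega)\leq0\leq\int\rho\ln(\rho/\omega)$. Thus
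\[
\cF\leq\int\Phi n\,\dD x\leq\|\nabla\Phi\|_2\|e\|_2\leq\|\nabla\Phi\|_2\sqrt{2\cF}.
\]
With the lower bound on $\rho$ and \eqref{A2}, we deduce
\begin{equation}\label{A3}
\cF'\leq-c\,\cF+C_B\lambda^2(Y+\theta^2).
\end{equation}
In particular $\|e\|_2\leq Ce^{-ct}+C_B\lambda$. Since $n$ is bounded, $e$ is bounded in $C^{0,1/2}$. By interpolation, $\|e\|_\infty\leq Ce^{-ct}+C_B\lambda^\alpha$ for some $\alpha\in(0,1)$.

\medskip\noindent\emph{Uniform decay.} The ratio $z=\rho/\omega$ solves
\[
\partial_tz+(e-\theta\Omega)\cdot\nabla z-\theta\Delta z+\rho\,(z-1)=-z\,e\cdot\Omega-P/\omega.
\]
The maximum principle gives $\|n\|_\infty\leq Ce^{-ct}+C_B\lambda^\alpha$. A Littlewood-Paley decomposition yields $\|\nabla e\|_\infty\leq C(j\|n\|_\infty+2^{-j}\sqrt Y)$ for all $j\geq1$. Optimizing in $j$, as in the logarithmic estimate of \cite{BKM}, we obtain
\[
\|n\|_\infty+\|\nabla e\|_\infty\leq C\|n\|_\infty^{1/2}\ln(2+Y)\leq\big(Ce^{-ct}+C_B\lambda^{\alpha/2}\big)\ln(2+Y).
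\]

\medskip\noindent\emph{Higher derivatives.} We take the $H^m$ scalar product with $n$ of the equation
\[
\partial_tn+\Div(ne)+\omega n+e\cdot\nabla\omega=\theta\Delta n-\theta\Div(n\Omega)-P.
\]
Moser's inequalities give $|(\Div(ne),n)_{H^m}|\leq C(\|n\|_\infty+\|\nabla e\|_\infty)Y$. Since $\omega\geq c$, interpolation gives
\[
(\omega n+e\cdot\nabla\omega,n)_{H^m}\geq cY-C\|e\|_2^2.
\]
The terms in $\theta$ contribute at most $\theta(CY-\|\nabla n\|_{H^m}^2)\leq C\|e\|_2^2$, again by interpolation. For $\lambda$ small in terms of $B$, we arrive at
\begin{equation}\label{A4}
Y'\leq-cY+C\cF+Ce^{-ct}\,Y\ln(2+Y)+C_B\lambda^2\theta^2,
\end{equation}
where $C\cF+C_B\lambda^2\theta^2\leq C$. Whenever $Y$ exceeds a fixed constant, we therefore have $(\ln\ln(2+Y))'\leq Ce^{-ct}$. Hence $Y\leq B_0$, with $B_0$ independent of $B$ and $T$. We take $B=2B_0$, which fixes $R_0$ and then $\lambda_0$. By continuity the solution is global and bounded in $H^m$. The equation then bounds $\partial_t\rho$ in $H^{m-2}$ and $\partial_t^2\rho$ in $H^{m-4}\subset L^\infty$.

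Finally, we add a large multiple of \eqref{A3} to \eqref{A4} and decrease $\lambda_0$ if necessary. Gronwall's lemma gives $Y\leq C(e^{-ct}+\lambda^2\theta^2)$. Since $\lambda\leq C_\sigma\eta$, the proof is complete.\qed

\section{Examples}\label{app:ex}

\emph{Optimality of the rate.} Let $\rho_0=\rho_i=1$, so that $\rho\equiv1$. Choose $f_0^\eps=f_0$ and a smooth function $\phi(x)$ such that $I(t)=\int\nabla\phi\cdot\av{vf^\eps}\,\dD x$ satisfies $I(0)=1$. By Theorem \ref{th:1} and \eqref{BP}, $|I'|\leq C/\tau$ on $[0,1]$, with $C\geq1$. Since $\frac{\dD}{\dD t}\int\phi\rho^\eps\,\dD x=I/\eta$, we find $\int\phi\,(\rho^\eps-\rho)\,\dD x\geq\eps/(2C)$ at time $t=\tau/C$.

\medskip\noindent\emph{Perturbations of the relaxation-time model.} Let $\sigma=1+\delta\tilde\sigma$, where $\tilde\sigma\in C_c^\infty(\R^{2d})$ is symmetric and $\delta$ is small. Integrating $L_aF_a=0$ against $v$ gives
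\[
u(a)=a-\delta\av{\phi F_a},\qquad\phi(v)=\int\tilde\sigma(v,v')(v-v')\cM(v')\,\dD v'.
\]
By item 4 of Lemma \ref{lem:profiles}, each derivative of $u(a)-a$ is $O(\delta)$, uniformly on $\R^d$. Thus \eqref{Cordes} holds with $a_*=\infty$ when $|\delta|$ is below a threshold independent of the data. If $\tilde\sigma$ is isotropic, \eqref{hyp:u} holds for all $\eta\leq1$ when $|\delta|$ is small in terms of $(\rho_0,\rho_i)$.

\medskip\noindent\emph{Blow-up in the high-field model.} Let $d=1$. Let $\vartheta\geq0$ be smooth, even, constant near infinity, and vanishing exactly on $[-1,1]$. For $\lambda>0$, set
\[
\nu=1+\lambda\vartheta,\qquad\sigma(v,v')=\nu(v)\nu(v')/\av{\nu\cM}.
\]
This cross-section is isotropic and satisfies \eqref{hyp:sigma}. For $a>0$, $F_a$ is proportional to the bounded solution to $a\Phi'=\nu(\cM-\Phi)$, namely
\[
\Phi(v)=\int_{-\infty}^v\frac{\nu(w)}a\exp\Big(-\frac1a\int_w^v\nu\Big)\cM(w)\,\dD w\leq\cM(v/2)+\cM(0)\,e^{-|v|/(2a)}.
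\]
As $\lambda\to\infty$, $\Phi$ converges pointwise to a function $\Phi_\infty$. It equals $\cM$ for $|v|>1$, and it solves $a\Phi_\infty'=\cM-\Phi_\infty$ on $[-1,1]$ with $\Phi_\infty(-1)=\cM(1)$. As $a\to\infty$, $\Phi_\infty\to\cM(1)$ on $[-1,1]$, and therefore
\[
\av{v\Phi_\infty}=\frac1{2a}\int_{-1}^1(1-v^2)(\cM-\Phi_\infty)\,\dD v\sim\frac ca,\qquad c>0,
\]
while $\av{\Phi_\infty}$ has a positive limit. By dominated convergence, $u$ is not nondecreasing if $\lambda$ is large. Hence $u'(a_0)<0$ for some $a_0$.

Let $\rho_i$ be a constant, large enough for the field to take the value $a_0$. Along the characteristics $\dot x=u(E)$ of \eqref{HF},
\[
\dot\rho=-u'(E)\,\rho\,(\rho-\rho_i),\qquad\dot E=\int_\T\rho\,u(E)\,\dD x-\rho_i\,u(E).
\]
In dimension one, $|E|$ is bounded in terms of the mass, and so is $|\dot E|$. Suppose that $E(0,x_0)=a_0$. Then $u'(E)\leq u'(a_0)/2$ on the characteristic issued from $x_0$, during a time which does not depend on $\rho_0$. If $\rho_0(x_0)$ is large enough, the Riccati equation for $\rho$ blows up within that time. Thus smooth positive solutions to \eqref{HF} need not be global, and the restriction to their lifespan in Theorem \ref{th:1} cannot be removed in general.

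\end{document}
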